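\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{theorem}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]

\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\Hom}[1]{\mathrm{Hom}_{\mathcal{#1}}}
\newcommand{\HomD}[1]{\mathrm{Hom}_{\mathcal{#1}}^{\mathfrak{D}}}
\newcommand{\Mod}[1]{{}_{\mathcal{#1}}\mathfrak{M}}
\newcommand{\DMod}[1]{{}_{\mathcal{#1}}\mathfrak{DM}}
\newcommand{\Lat}{\mathrm{Lat}}
\newcommand{\pf}{\noindent\textbf{Proof}\ \ }

\begin{document}

\title{A SHORT PROOF OF THE MORITA THEOREM FOR $\Delta$-EQUIVALENT
DUAL OPERATOR ALGEBRAS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give an elementary proof of Eleftherakis' theorem that two unital dual
operator algebras are $\Delta$-equivalent exactly when they admit completely
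isometric normal representations with TRO equivalent images. One implication
comes from the observation that invariant projections are the range
projections of isometric module maps, so an equivalence functor has to
preserve them. For the other, we write down the functor, its inverse and the
natural unitaries as matrices. The proof uses no universal representations,
maximal $W^*$-algebras, module tensor products or stable isomorphism. The same
tools also give the description of all equivalence functors.
\end{abstract}

\section{Introduction}

Morita equivalence entered the theory of $W^*$-algebras with Rieffel's paper
\cite{rif}, where an equivalence between categories of normal representations
is shown to come from a bimodule. A version for norm closed nonselfadjoint
algebras was developed in \cite{bmp}. For dual operator algebras one has the
weak$^*$ Morita equivalence of Blecher and Kashyap \cite{bk} and the
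$\Delta$-equivalence of Eleftherakis \cite{ele}. This note concerns the
latter, whose spatial counterpart is the following relation.

\begin{definition}\label{tro}\cite{eletro}
A \textbf{TRO} is a linear space $\cl M\subset B(H,K)$ with
$\cl M\cl M^*\cl M\subset\cl M$. Two $w^*$-closed algebras
$\cl A\subset B(H)$ and $\cl B\subset B(K)$ are \textbf{TRO equivalent via
$\cl M$} if
$$\cl A=[\cl M^*\cl B\cl M]^{-w^*}\quad\text{and}\quad
\cl B=[\cl M\cl A\cl M^*]^{-w^*}.$$
\end{definition}

The main theorem of \cite{ele}, Theorem \ref{main} below, says that
$\Delta$-equivalence amounts to TRO equivalence in suitable representations.
Each half of the published proof rests on a separate theory. The passage from
a functor to a TRO uses the maximal $W^*$-algebra, the universal
representations and the double commutant theorem of Blecher and Solel
\cite{bs}, together with Rieffel's results on generators. The passage from a
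TRO to a functor uses the stable isomorphism theorem of Eleftherakis and
Paulsen \cite{ep}, which is proved there with the normal Haagerup tensor
product and an infinite absorption argument. An earlier version of \cite{ele}
worked instead with a completed tensor product, and tensor products also give
the functors of \cite[Theorem 3.10]{bk}. We need none of these tools.

For the first half we reverse the order of two known results. It is shown in
\cite[Theorem 2.6]{elejot} that an equivalence functor preserves lattices of
invariant projections, but as a consequence of the main theorems of
\cite{ele}. Our observation is that this follows in a few lines from the
definition (Lemma \ref{lattice}). The TRO of intertwiners introduced in
\cite{ele} can then be treated by the reflexivity argument of
\cite[Theorem 3.3]{eletro} and \cite[Theorem 2.7]{elejot}, which we give in
full, and no universal object is required.

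For the second half (section 2) we use the classical device of placing one
algebra in a corner of a matrix algebra over the other. This is done with
Paschke's partial isometries, which also appear in \cite[Lemma 3.1]{ep}.
Applying representations directly to the corner gives the functor, and a single
column operator gives the natural equivalence. Section 3, which is not needed
for Theorem \ref{main}, recovers the description of equivalence functors given
in \cite{ele}.

We fix some notation. Square brackets denote linear span, and a prime denotes
the commutant. For a set $I$, we write $H^I$ and $T^I$ for the direct sums of
$I$ copies of a Hilbert space $H$ and of an operator $T$, and we write
$H^\infty$, $T^\infty$ when $I=\mathbb N$. If $\cl A\subset B(H)$, then
$\Lat(\cl A)$ is the set of orthogonal projections $P$ with
$P^\perp\cl AP=0$. Infinite sums of operators converge strongly.

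A \textbf{dual operator algebra} is an operator algebra that is also a dual
operator space; ours are always unital. A \textbf{normal representation} is a
unital, completely contractive, $w^*$-continuous homomorphism into some $B(H)$.
Direct sums of normal representations, and their restrictions to closed
invariant subspaces, are again normal representations. Besides the Hahn--Banach,
Krein--Smulian and von Neumann bicommutant theorems, we use only the following
textbook facts; see \cite{bm}.
\begin{itemize}
\item Every dual operator algebra $\cl A$ has a completely isometric normal
representation, and any such representation is a $w^*$-homeomorphism onto a
$w^*$-closed algebra.
\item The diagonal $\Delta(\cl A)=\cl A\cap\cl A^*$ is a $W^*$-algebra, on
which every normal representation of $\cl A$ is a $*$-homomorphism.
\item A $*$-isomorphism between von Neumann algebras is $w^*$-continuous and
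completely isometric.
\end{itemize}

The next three lemmas are also standard (compare
\cite[8.5.32, 8.5.23, A.1.5]{bm}); the second goes back to Paschke \cite{pas}.
We include their proofs so that the whole argument is in view.

\begin{lemma}\label{intertwiners}
Let $\cl C\subset B(H)$ be a von Neumann algebra and let
$\sigma:\cl C\to B(K)$ be a unital $w^*$-continuous $*$-homomorphism. Then
$$\cl M=\{m\in B(H,K): mT=\sigma(T)m\ \text{ for all }T\in\cl C\}$$
is a $w^*$-closed TRO, and $[\cl MH]$ is dense in $K$.
\end{lemma}
\pf Only the density needs proof. The graph
$\cl D=\{T\oplus\sigma(T):T\in\cl C\}$ is a von Neumann algebra, and $\cl M$ is
the lower left corner of $\cl D'$. So the closed span of $\cl D'(H\oplus0)$ is
$H\oplus[\cl MH]^-$. This subspace is invariant under $\cl D'$, so its
projection $1\oplus Q$ lies in $\cl D''=\cl D$. Hence $Q=\sigma(1)=1$.
$\qquad\Box$

\begin{lemma}\label{paschke}
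If $\cl M\subset B(H,K)$ is a $w^*$-closed TRO and $[\cl MH]$ is dense in $K$,
then $\cl M$ contains a family $(v_i)$ with $\sum_iv_iv_i^*=1$.
\end{lemma}
\pf Take a maximal family $(v_i)$ of nonzero partial isometries in $\cl M$ with
orthogonal ranges, and put $e=1-\sum_iv_iv_i^*$. For $m\in\cl M$ the operator
$t=em$ lies in $\cl M$. So does the partial isometry in its polar
decomposition, which is the strong limit of the contractions
$t(t^*t+\epsilon)^{-1/2}\in\cl M$ as $\epsilon\to0$. By maximality this partial
isometry is zero. Thus $e\cl M=0$, and so $e=0$. $\qquad\Box$

\begin{lemma}\label{reflexive}
Let $\cl A\subset B(H)$ be a $w^*$-closed algebra containing $1$, and let
$X\in B(H)$. If $P^\perp X^\infty P=0$ for all $P\in\Lat(\cl A^\infty)$, then
$X\in\cl A$.
\end{lemma}
\pf Every $w^*$-continuous functional on $B(H)$ has the form
$Y\mapsto\langle Y^\infty x,y\rangle$ with $x,y\in H^\infty$. If it annihilates
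$\cl A$, then $y$ is orthogonal to $[\cl A^\infty x]^-$. This invariant
subspace contains $x$, hence also $X^\infty x$. So the functional annihilates
$X$, and the Hahn--Banach theorem applies. $\qquad\Box$

\medskip

Two categories are attached to a dual operator algebra $\cl A$. In both, the
objects are the normal representations $(H,\alpha)$, where $H=0$ is allowed.
The morphisms of $\Mod A$ and of $\DMod A$ are, respectively,
\begin{align*}
\Hom A(H_1,H_2)&=\{T\in B(H_1,H_2):T\alpha_1(a)=\alpha_2(a)T,\ a\in\cl A\},\\
\HomD A(H_1,H_2)&=\{T\in B(H_1,H_2):T\alpha_1(a)=\alpha_2(a)T,\
a\in\Delta(\cl A)\}.
\end{align*}
The adjoint of a morphism of $\DMod A$ is again one, and
$\HomD A(H,H)=\alpha(\Delta(\cl A))'$ is a von Neumann algebra. A
\textbf{$*$-functor} is a functor $\cl F:\DMod A\to\DMod B$ that is linear on
morphisms and satisfies $\cl F(T^*)=\cl F(T)^*$.

\begin{definition}\label{delta}
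The algebras $\cl A,\cl B$ are \textbf{$\Delta$-equivalent} if there is a
$*$-functor $\cl F:\DMod A\to\DMod B$, called a \textbf{$\Delta$-equivalence},
with the following properties.
\begin{itemize}
\item[(E1)] For all objects $H_1,H_2$, it maps $\HomD A(H_1,H_2)$ bijectively
onto $\HomD B(\cl F(H_1),\cl F(H_2))$, and it maps $\Hom A(H_1,H_2)$ onto
$\Hom B(\cl F(H_1),\cl F(H_2))$.
\item[(E2)] For every object $K$ of $\Mod B$ there are an object $H$ of
$\Mod A$ and a unitary in $\Hom B(\cl F(H),K)$.
\end{itemize}
\end{definition}

This is \cite[Definition 1.4]{ele} written out: $\cl F$ is an equivalence of
$\DMod A$ with $\DMod B$ that restricts to an equivalence of $\Mod A$ with
$\Mod B$. As in that paper (see the proof of its Lemma 1.4), functors are
linear and equivalences are implemented by unitaries. For $W^*$-algebras the
two categories coincide, and the following theorem reduces to Rieffel's.

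\begin{theorem}[{\cite[Theorem 1.3]{ele}}]\label{main}
For unital dual operator algebras $\cl A$ and $\cl B$ the following are
equivalent.
\begin{itemize}
\item[(i)] $\cl A$ and $\cl B$ are $\Delta$-equivalent.
\item[(ii)] There are completely isometric normal representations $\alpha$ of
$\cl A$ and $\beta$ of $\cl B$ whose images are TRO equivalent.
\end{itemize}
\end{theorem}

We prove (i)$\Rightarrow$(ii) now. Fix a $\Delta$-equivalence $\cl F$. Given an
object $(H,\alpha)$, we write $\beta$ for the representation of $\cl B$ on
$\cl F(H)$.

\begin{lemma}\label{lattice}
For every object $(H,\alpha)$, the functor $\cl F$ maps $\Lat(\alpha(\cl A))$
onto $\Lat(\beta(\cl B))$.
\end{lemma}
\pf An operator $P$ belongs to $\Lat(\alpha(\cl A))$ if and only if
$$P=VV^*\quad\text{for some object $L$ and some isometry }V\in\Hom A(L,H).$$
Indeed, an invariant subspace is an object whose inclusion is a morphism, and
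the range of a morphism is invariant. The same holds for $\cl B$. For such a
$P$ we have $P\in\HomD A(H,H)$ and $\cl F(P)=\cl F(V)\cl F(V)^*$, where
$\cl F(V)$ is an isometry in $\Hom B(\cl F(L),\cl F(H))$. So
$\cl F(P)\in\Lat(\beta(\cl B))$.

Conversely, let $Q=WW^*$ for an isometry $W\in\Hom B(L',\cl F(H))$. By (E2) we
may take $L'=\cl F(L)$. By (E1), $W=\cl F(V)$ for some $V\in\Hom A(L,H)$, and
$V^*V=1$ because $\cl F(V^*V)=1$. Thus $Q=\cl F(VV^*)$ with
$VV^*\in\Lat(\alpha(\cl A))$. $\qquad\Box$

\begin{proposition}\label{spatial}
Let $(H,\alpha)$ be an object for which both $\alpha$ and $\beta$ are complete
isometries, and put $K=\cl F(H)$. Then $\alpha(\cl A)$ and $\beta(\cl B)$ are
TRO equivalent via
$$\cl M_H=\{m\in B(H,K):mT=\cl F(T)m\ \text{ for all }T\in\HomD A(H,H)\}.$$
\end{proposition}
\pf By (E1), $\cl F$ is a $*$-isomorphism of $\HomD A(H,H)$ onto
$\HomD B(K,K)$. Apply Lemmas \ref{intertwiners} and \ref{paschke} to it and to
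its inverse. They show that $\cl M=\cl M_H$ is a TRO containing families with
$\sum_iv_iv_i^*=1_K$ and $\sum_jw_j^*w_j=1_H$.

The coordinate embeddings $E_k\in\Hom A(H,H^\infty)$ are isometries with
$\sum_kE_kE_k^*=1$. The same is true of the $\cl F(E_k)$, since $\cl F$ is a
$*$-isomorphism on $\HomD A(H^\infty,H^\infty)$. So the $\cl F(E_k)$ identify
the object $\cl F(H^\infty)$ with $(K^\infty,\beta^\infty)$. Under this
identification $\cl F$ acts on matrices entry by entry, because
$\cl F(E_k)^*\cl F(T)\cl F(E_l)=\cl F(E_k^*TE_l)$. Therefore
$$m^\infty T=\cl F(T)m^\infty\qquad
(m\in\cl M,\ T\in\HomD A(H^\infty,H^\infty)).$$

Let $P\in\Lat(\alpha(\cl A)^\infty)$ and $Q=\cl F(P)$. By Lemma \ref{lattice},
the projections $Q$ obtained in this way are exactly the elements of
$\Lat(\beta(\cl B)^\infty)$. For $m,n\in\cl M$, $a\in\cl A$ and $b\in\cl B$ we
have
\begin{align*}
P^\perp(m^*\beta(b)n)^\infty P
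&=(m^\infty)^*\,Q^\perp\beta(b)^\infty Q\,n^\infty=0,\\
Q^\perp(m\alpha(a)n^*)^\infty Q
&=m^\infty\,P^\perp\alpha(a)^\infty P\,(n^\infty)^*=0.
\end{align*}
Lemma \ref{reflexive} gives $\cl M^*\beta(\cl B)\cl M\subset\alpha(\cl A)$ and
$\cl M\alpha(\cl A)\cl M^*\subset\beta(\cl B)$. Finally,
$$\alpha(a)=\sum_j\sum_kw_j^*\,\big(w_j\alpha(a)w_k^*\big)\,w_k
\in[\cl M^*\beta(\cl B)\cl M]^{-w^*},$$
and the $v_i$ give $\beta(b)\in[\cl M\alpha(\cl A)\cl M^*]^{-w^*}$ in the same
way. $\qquad\Box$

\medskip

\noindent\emph{Proof of Theorem \ref{main}, (i)$\Rightarrow$(ii).} Choose an
object $H_1$ on which $\cl A$ acts completely isometrically. By (E2), choose an
object $H_2$ such that $\cl B$ acts completely isometrically on $\cl F(H_2)$.
Let $H=H_1\oplus H_2$. Then $\alpha$ is a complete isometry. So is $\beta$,
because $\cl F$ turns the inclusion of $H_2$ in $H$ into an isometry in
$\Hom B(\cl F(H_2),\cl F(H))$. Now apply Proposition \ref{spatial}.
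$\qquad\Box$

\section{The functor of a TRO}

This section proves (ii)$\Rightarrow$(i). Identifying the algebras with their
images, we assume that $\cl A\subset B(H_0)$ and $\cl B\subset B(K_0)$ contain
the identity operators and are TRO equivalent via $\cl M$. Multiplication is
separately $w^*$-continuous, so we may replace $\cl M$ by its $w^*$-closure.
The inclusion $\cl M^*\cl B\cl M\subset\cl A$ gives, on taking adjoints,
$\cl M^*\Delta(\cl B)\cl M\subset\Delta(\cl A)$. Likewise
$\cl M\Delta(\cl A)\cl M^*\subset\Delta(\cl B)$.

Since $1\in[\cl M\cl A\cl M^*]^{-w^*}$, the space $[\cl MH_0]$ is dense in
$K_0$, and symmetrically $[\cl M^*K_0]$ is dense in $H_0$. By Lemma
\ref{paschke} there are families $(v_i)_{i\in I}$ and $(w_j)_{j\in J}$ in
$\cl M$ whose rows
$$v=(v_i)_{i\in I}:H_0^I\to K_0,\qquad w=(w_j^*)_{j\in J}:K_0^J\to H_0$$
satisfy $vv^*=1$ and $ww^*=1$.

Let $(H,\alpha)$ be an object. If $x$ is a bounded operator between direct sums
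of copies of $H_0$ and its matrix entries lie in $\cl A$, we define $\alpha(x)$
entry by entry. The map $x\mapsto\alpha(x)$ is completely contractive, since the
norm of a matrix is the supremum of the norms of its finite submatrices. It is
$w^*$-continuous, since on bounded sets $w^*$-convergence is entrywise
$w^*$-convergence. It is multiplicative, since the entries of a product are
$w^*$-convergent sums. Also $\alpha(x^*)=\alpha(x)^*$ when the entries of $x$
lie in $\Delta(\cl A)$.

As $vv^*=1$, the map $b\mapsto v^*bv=(v_i^*bv_l)_{i,l}$ is a completely
contractive $w^*$-continuous homomorphism from $\cl B$ into the matrices over
$\cl A$. It sends $\Delta(\cl B)$ into the matrices over $\Delta(\cl A)$. In
particular $\alpha(v^*v)$ is an orthogonal projection, and
\begin{equation}\label{functor}
\cl F_v(H)=\alpha(v^*v)H^I,\qquad \beta(b)=\alpha(v^*bv)|_{\cl F_v(H)}
\end{equation}
defines an object of $\Mod B$.

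If $T\in\HomD A(H_1,H_2)$, comparison of entries shows that
$$T^I\alpha_1(v^*bv)=\alpha_2(v^*bv)T^I$$
for all $b\in\Delta(\cl B)$, and in particular for $b=1$. If
$T\in\Hom A(H_1,H_2)$, this holds for all $b\in\cl B$. Hence
$$\cl F_v(T)=T^I|_{\cl F_v(H_1)}$$
defines a $*$-functor $\cl F_v:\DMod A\to\DMod B$ that carries $\Mod A$ into
$\Mod B$. In the same way $w$ defines a $*$-functor
$\cl F_w:\DMod B\to\DMod A$ that carries $\Mod B$ into $\Mod A$.

\begin{proposition}\label{inverse}
There are unitaries $U_H\in\Hom A(H,\cl F_w\cl F_v(H))$ such that
$$\cl F_w\cl F_v(T)\,U_{H_1}=U_{H_2}\,T\qquad(T\in\HomD A(H_1,H_2)).$$
The corresponding statement holds for $\cl F_v\cl F_w$.
\end{proposition}
\pf Let $c$ be the column with entries $v_i^*w_j\in\Delta(\cl A)$, indexed by
$(j,i)\in J\times I$. Then
$$c^*c=\sum_jw_j^*\Big(\sum_iv_iv_i^*\Big)w_j=1.$$
View $\cl F_v(H)^J$ as a subspace of $H^{J\times I}$, and extend operators on
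it by zero. For $a\in\cl A$, formula (\ref{functor}) gives
$$\beta(w^*aw)=\big(\alpha(v_i^*w_j\,a\,w_k^*v_l)\big)_{(j,i),(k,l)}
=\alpha(cac^*).$$
So $\cl F_w\cl F_v(H)$ is the range of $\alpha(cc^*)$, and $a$ acts on it as
$\alpha(cac^*)$. Put $U_H=\alpha(c)$. This is an isometry with range
$\cl F_w\cl F_v(H)$, and $\alpha(cac^*)U_H=\alpha(ca)=U_H\alpha(a)$. Finally,
$\cl F_w\cl F_v(T)$ is a restriction of $T^{J\times I}$, and
$T^{J\times I}\alpha_1(c)=\alpha_2(c)T$ because the entries of $c$ lie in
$\Delta(\cl A)$. The last assertion follows by symmetry. $\qquad\Box$

\medskip

\noindent\emph{Proof of Theorem \ref{main}, (ii)$\Rightarrow$(i).} By
Proposition \ref{inverse}, $\cl F_v$ and $\cl F_w$ are injective on morphisms,
and $\cl F_v$ satisfies (E2) with $H=\cl F_w(K)$. Given
$S\in\HomD B(\cl F_v(H_1),\cl F_v(H_2))$, put
$T=U_{H_2}^*\cl F_w(S)U_{H_1}$. Then $\cl F_w\cl F_v(T)=\cl F_w(S)$, so
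$\cl F_v(T)=S$. If $S$ is a morphism of $\Mod B$, then $T$ is a morphism of
$\Mod A$. This proves (E1). $\qquad\Box$

\section{Arbitrary equivalence functors}

The proof of Theorem \ref{main} is complete. We add that the same tools yield
the remaining results \cite[Theorems 3.3 and 3.6]{ele} on the form of a
$\Delta$-equivalence $\cl F$.

\begin{proposition}\label{normal}
On each space of morphisms, $\cl F$ is $w^*$-continuous and completely
isometric.
\end{proposition}
\pf Let $E_1,E_2$ be the inclusions of $H_1,H_2$ in $L=H_1\oplus H_2$. For
$T\in\HomD A(H_1,H_2)$ we have
$\cl F(E_2TE_1^*)=\cl F(E_2)\cl F(T)\cl F(E_1)^*$. The claim follows because
the $E_k$ and the $\cl F(E_k)$ are isometries and $\cl F$ is a $*$-isomorphism
on the von Neumann algebra $\HomD A(L,L)$. $\qquad\Box$

\medskip

Fix any object $H_0$ satisfying the hypothesis of Proposition \ref{spatial}.
Identify $\cl A$ and $\cl B$ with their images on $H_0$ and
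$K_0=\cl F(H_0)$, put $\cl M=\cl M_{H_0}$, and choose $v$ as in section 2. The
next proof follows Rieffel's method \cite{rif} of extending from a generator.

\begin{theorem}\label{form}
There are unitaries in $\Hom B(\cl F_v(H),\cl F(H))$ that are natural with
respect to all morphisms of $\DMod A$.
\end{theorem}
\pf Let $(H,\alpha)$ be an object, and let $\beta$ be the representation on
$\cl F(H)$. Lemmas \ref{intertwiners} and \ref{paschke}, applied to
$\alpha|_{\Delta(\cl A)}$, give $T_\lambda\in\HomD A(H_0,H)$ with
$\sum_\lambda T_\lambda T_\lambda^*=1$. Then also
$\sum_\lambda\cl F(T_\lambda)\cl F(T_\lambda)^*=1$, so for $m\in\cl M$ we may
define a bounded operator
$$m_H=\sum_\lambda\cl F(T_\lambda)\,m\,T_\lambda^*:H\to\cl F(H).$$
For $T\in\HomD A(H_0,H)$ we have $mT_\lambda^*T=\cl F(T_\lambda^*T)m$, and
hence $m_HT=\cl F(T)m$. The ranges of these $T$ span a dense subspace of $H$.
It follows that $m_{H_0}=m$ and
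\begin{equation}\label{natural}
m_{H_2}S=\cl F(S)m_{H_1}\qquad(S\in\HomD A(H_1,H_2)).
\end{equation}
In particular $m_H\in\cl M_H$. We claim that, for $m,n\in\cl M$, $a\in\cl A$
and $b\in\cl B$,
\begin{equation}\label{products}
m_H^*\beta(b)n_H=\alpha(m^*bn),\qquad m_H\alpha(a)n_H^*=\beta(man^*).
\end{equation}
The representations $\alpha_L,\beta_L$ belonging to $L=H_0\oplus H$ are
complete isometries. By Proposition \ref{spatial},
$m_L^*\beta_L(b)n_L=\alpha_L(a')$ for some $a'\in\cl A$. Compress this equality
by the inclusions of $H_0$ and $H$ in $L$, using (\ref{natural}). We get
$m^*bn=a'$ and $m_H^*\beta(b)n_H=\alpha(a')$, which is the first identity. The
second follows in the same way, by compressing
$m_L\alpha_L(a)n_L^*\in\beta_L(\cl B)$ with the images of these inclusions
under $\cl F$.

Let $v_H:H^I\to\cl F(H)$ be the row with entries $(v_i)_H$. By
(\ref{products}),
$$v_Hv_H^*=\sum_i\beta(v_iv_i^*)=1,\qquad v_H^*\beta(b)v_H=\alpha(v^*bv).$$
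So $v_H$ restricts to a unitary in $\Hom B(\cl F_v(H),\cl F(H))$. By
(\ref{natural}), $v_{H_2}S^I=\cl F(S)v_{H_1}$, which is the required
naturality. $\qquad\Box$

\medskip

In \cite{ele} this result is stated for the functor $\cl F_{\cl U}$ of the
bimodule $\cl U=[\cl B\cl M]^{-w^*}$. There $\cl F_{\cl U}(H)$ is the Hausdorff
completion of $\cl U\otimes H$ for the seminorm
$$\Big\|\sum_kt_k\otimes x_k\Big\|=\sup_s\Big\|\sum_k\alpha(st_k)x_k\Big\|,$$
where $s$ runs over the finite contractive columns with entries in
$[\cl M^*\cl B]^{-w^*}$. An element $b\in\cl B$ acts by
$t\otimes x\mapsto bt\otimes x$, and a morphism $T$ acts by
$m\otimes x\mapsto m\otimes Tx$ for $m\in\cl M$.

To identify $\cl F_{\cl U}$ with $\cl F_v$, put
$\Phi(t\otimes x)=\alpha(v^*t)x\in\cl F_v(H)$. Since
$\alpha(st)=\alpha(sv)\alpha(v^*t)$, the seminorm is at most
$\|\Phi(\cdot)\|$, and taking for $s$ the finite parts of $v^*$ gives equality.
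The vectors $\Phi(v_i\otimes x)$ span a dense subspace of $\cl F_v(H)$, so
$\Phi$ induces a unitary. It intertwines the actions because
$\Phi(bt\otimes x)=\alpha(v^*bv)\Phi(t\otimes x)$ and
$\Phi(m\otimes Tx)=T^I\Phi(m\otimes x)$.

\paragraph{Concluding Remarks}\mbox{}

\medskip

\noindent\textbf{1. } The implication (i)$\Rightarrow$(ii) used only (E1) and
(E2), whereas section 2 produces an inverse $*$-functor and natural unitaries
that serve both pairs of categories at once. So Theorem \ref{main} also holds
when equivalence is defined in this formally stronger way.

\medskip

\noindent\textbf{2. } The unitary in (E2) cannot be weakened to an invertible
morphism, so this convention of \cite{ele} is necessary. For $r=1,2$ let
$\cl A_r\subset M_2(\mathbb C)$ be spanned by $1$ and the idempotent
$\left(\begin{smallmatrix}1&r\\0&0\end{smallmatrix}\right)$. Both diagonals are
$\mathbb C1$. Schur multiplication by the positive matrix
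$\left(\begin{smallmatrix}1&1/2\\1/2&1\end{smallmatrix}\right)$ is a completely
contractive isomorphism $\cl A_2\to\cl A_1$. Composition with it gives a
$*$-functor, the identity on operators, that satisfies (E1). It also satisfies
the weakened (E2), since every idempotent operator is similar to an orthogonal
projection.

If (ii) held for these algebras, then $\cl M^*\cl M$ and $\cl M\cl M^*$ would
consist of scalars. So $\cl M$ would contain a unitary, and the algebras would
be isometrically isomorphic. They are not, since their nontrivial idempotents
have norms $\sqrt2$ and $\sqrt5$ respectively.

\noindent Statement numbers refer to the arXiv versions where these are listed.

\end{document}
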